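\documentclass{ws-ijmpa}
\usepackage[super,compress]{cite}

\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\Str}{{\rm Str}\,}
\newcommand{\ch}{{\rm ch}}
\newcommand{\Pf}{{\rm Pf}}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cL}{{\cal L}}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\def\nn{\nonumber}

\begin{document}

\title{A One-Loop Test of Gauge-Gravity Duality for Thermal D0-branes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
We compute the logarithmic terms in the partition function of the D0-brane black hole at one loop and find $\log Z \supset \frac{11}{12}\log N + \frac{51}{20}\log T$. The first coefficient equals the one that follows from the volume of the gauge group in the deconfined phase of the BFSS matrix model. This gives an analytic test of the duality at the level of quantum gravity, in a state without supersymmetry. The second coefficient determines a new term, $\frac{51}{20}T$, in the internal energy. It is the next $1/N^2$ correction after the known $T^{2/5}$ term, and it is absent from the expansion used to fit lattice data. The calculation rests on a cancellation in the twisted heat kernel of eleven-dimensional supergravity, which we establish for every Ricci-flat ten-manifold with a Killing vector.
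\end{abstract}

\ccode{PACS numbers: 11.25.Tq; 11.25.Yb; 04.70.Dy; 04.65.+e; 11.15.Ha}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Gauge-gravity duality identifies the thermal state of maximally supersymmetric matrix quantum mechanics, the BFSS model\cite{BFSS}, with a black hole made of $N$ D0-branes\cite{IMSY}. The system is simple enough to be simulated, and its internal energy has become a standard testing ground for the duality. The early comparisons are reviewed in Ref.~[\refcite{Joseph}], and more precise ones are found in Refs.~[\refcite{HHIN,Berkowitz,Pateloudis}].

Three coefficients in the low temperature expansion of the energy are known analytically on the gravity side. They are the classical term\cite{KT}, the leading $1/N^2$ correction\cite{Hyakutake,BG}, and the leading $\alpha'$ correction, which was obtained recently by Herderschee, Ivo, Lin and Wang\cite{HILW}. All three come from local terms in the effective action, and on the gauge theory side they are accessible only numerically.

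In this paper we compute the first contribution of the long-distance quantum fluctuations of the black hole. For gauge group $SU(N)$ we find
\beq
\label{eq:main}
\log Z \supset \frac{11}{12}\log N + \frac{51}{20}\log T .
\eeq
The second term adds $\frac{51}{20}T$ to the energy. The first term can also be derived in the matrix model, and the two values agree. To our knowledge neither term has been computed before for this black hole.

We build on several earlier works. Our treatment of zero modes and ensembles follows Sen\cite{Sen12}, and the role of the two-form ghost was found in the one-loop test of ABJM theory in Ref.~[\refcite{BGMS}] (see Ref.~[\refcite{KurTs}] for a recent refinement). The sum over windings around the M-theory circle goes back to Green, Gutperle and Vanhove\cite{GGV}. In Ref.~[\refcite{HILW}] it was evaluated at eight derivatives by counting Lorentz generators, and we carry that counting to the next order. At ten derivatives Sen\cite{Sen26} discovered a coupling of the dilaton to the Euler density. Liu, Minasian, Savelli and Schachner\cite{LMSS} recovered it from the eleven-dimensional heat kernel on Calabi-Yau fivefolds with no Kaluza-Klein gauge field. Their method leaves open the terms that vanish on such spaces. The D0-brane black hole has generic holonomy, a running dilaton and Ramond-Ramond flux, so those terms have to be determined here.

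The paper is arranged as follows. In section \ref{sec:gravity} we describe the black hole and the known corrections. In sec.~\ref{sec:BFSS} we extract the $\log N$ term of the matrix model. In sec.~\ref{sec:heat} we compute the heat kernel of the supergravity multiplet through ten derivatives, and in sec.~\ref{sec:one-loop} we assemble the partition function. We compare the two sides in sec.~\ref{sec:results} and list some open problems in sec.~\ref{sec:future}.

\section{D0-branes and Quantum Gravity Corrections}
\label{sec:gravity}

We measure the energy $E$ and the temperature $T$ in units of $\lambda^{1/3}$, with $\lambda$ the 't Hooft coupling. The expansion used in the lattice literature is\cite{Berkowitz,Pateloudis}
\beq
\label{eq:old}
\frac{E}{N^2} = \left(a_0T^{\frac{14}{5}} + a_1T^{\frac{23}{5}} + \cdots\right) + \left(b_0T^{\frac25} + b_1T^{\frac{11}{5}} + \cdots\right)\frac{1}{N^2} + O\left(\frac{1}{N^4}\right),
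\eeq
where $a_0 \simeq 7.41$, $b_0 \simeq -5.77$ and $a_1 \simeq -12.375$ are the three known coefficients. Biggs and Maldacena\cite{BM} noted that $b_0$ is larger than the logarithmic effect expected from a one-loop determinant. That logarithmic effect is what we compute.

In eleven dimensions the black hole is a boosted black string. Let $M$ be the ten-dimensional Euclidean Schwarzschild space,
\beq
\label{eq:schw}
ds^2 = f\,d\tau^2 + \frac{dr^2}{f} + r^2d\Omega_8^2, \qquad f = 1 - \frac{r_0^7}{r^7},
\eeq
where $\tau$ has period $\beta_0 = 4\pi r_0/7$. The background is the quotient of $M\times{\bf R}_z$ by the unit flow of
\beq
\label{eq:twist}
\nu\,\partial_\tau + L\,\partial_z, \qquad \nu = 2\pi i R_{11}\sinh\alpha, \qquad L = 2\pi R_{11}\cosh\alpha .
\eeq
Here $\alpha$ is the boost parameter and $R_{11}$ is the asymptotic radius of the M-theory circle. The squared length of this vector is $L^2+\nu^2f = (2\pi R_{11})^2(1+r_0^7\sinh^2\alpha/r^7)$. It is positive everywhere, and $L$ is the length of the circle at the horizon. The four-form flux vanishes.

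The inverse temperature, chemical potential, entropy and D0-brane charge are
\beq
\label{eq:thermo}
\beta = \beta_0\cosh\alpha, \quad \mu = \frac{\tanh\alpha}{R_{11}}, \quad S = \frac{2\pi\Omega_8r_0^8L}{\kappa^2}, \quad N = \frac{LS}{2\pi\beta_0}\tanh\alpha,
\eeq
with $\kappa^2 = 8\pi G_{11}$ and $\Omega_8 = 32\pi^4/105$. The matrix model is reached in the decoupling limit, $\alpha\to\infty$ at fixed $N$ and $T$. In this limit
\beq
\label{eq:scalings}
S = \frac{14}{9}a_0N^2T^{\frac95}, \qquad \frac{r_0}{L} = \frac{7S}{8\pi^2N} \propto NT^{\frac95}.
\eeq

We work in the range $N^{-5/9}\ll T\ll1$, where $L\ll r_0$ and the uniform string is stable against the Gregory-Laflamme mode. For $T\ll N^{-10/21}$ the circle is large in Planck units, and eleven-dimensional supergravity applies. For $T\gg N^{-10/21}$ the appropriate description is weakly coupled type IIA string theory. We treat both cases.

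\section{The BFSS Matrix Model at Large $N$}
\label{sec:BFSS}

The model contains nine bosonic and sixteen fermionic traceless matrices. Its action is a single trace multiplied by $N/\lambda$. The partition function is
\beq
Z = \frac{1}{\Vol\,U(N)}\int dU\,{\cal Z}(U), \qquad {\cal Z}(U) = \Tr\left(Ue^{-\beta H}\right),
\eeq
where the trace runs over all states before the Gauss law is imposed. We may integrate over $U(N)$ because its center acts trivially. As usual, $Z$ refers to the deconfined saddle point. The flat directions\cite{CW} can be regulated by the BMN mass deformation\cite{BMN}, which does not change the counting below.

At high temperature the eigenvalues of $U$ lie on a short arc. We can then write $U = e^{i\varphi}e^{i\Phi}$, with $\Phi$ small, hermitian and traceless and with $0\le\varphi<2\pi$. In the metric $\Tr(dU^\dagger dU)$ the measure is
\beq
dU = \sqrt N\,d\varphi\,d\Phi\,{\cal J}(\Phi), \qquad {\cal J} = \prod_{i<j}\left[\frac{\sin\frac12(\Phi_i-\Phi_j)}{\frac12(\Phi_i-\Phi_j)}\right]^2,
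\eeq
where $\Phi_i$ are the eigenvalues of $\Phi$. Nothing depends on $\varphi$, and so
\beq
\label{eq:Zgauge}
Z = \frac{2\pi\sqrt N}{\Vol\,U(N)}\left(\frac{2\pi}{N}\right)^{\frac{N^2-1}{2}}\left\langle e^{\frac N2\Tr\Phi^2}{\cal J}\,{\cal Z}\right\rangle .
\eeq
The brackets denote the normalized Gaussian average with weight $e^{-\frac N2\Tr\Phi^2}$.

The logarithm of this average is a sum of connected ribbon graphs, and each graph carries an even power of $N$. The double-trace vertices in $\log{\cal J}$ and the removal of the traces respect this counting. To all orders in 't Hooft's expansion, any $\log N$ therefore comes from the prefactor. We have $\Vol\,U(N) = (2\pi)^{N(N+1)/2}/G(N+1)$, where the Barnes function obeys\cite{OV}
\beq
\log G(N+1) = \frac{N^2}{2}\log N - \frac{3N^2}{4} + \frac N2\log2\pi - \frac{1}{12}\log N + O(1).
\eeq
In Eq.~\eqref{eq:Zgauge} the terms of order $N^2\log N$ and $N$ cancel, and we are left with
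\beq
\label{eq:gauge-log}
\log Z = \sum_{g\ge0}N^{2-2g}w_g(T) + \left(1-\frac{1}{12}\right)\log N .
\eeq

The $1$ counts the $N$ saddle points related by the center of $SU(N)$. The $-1/12$ comes from the volume of the group, as in topological string theory\cite{OV}. Neither number depends on the couplings, so the coefficient $11/12$ holds throughout the phase connected to high temperature.

\section{Heat Kernel of the Supergravity Multiplet}
\label{sec:heat}

In this section $M$ is any Ricci-flat Riemannian spin manifold of dimension ten, with a Killing vector $X$. We return to Eq.~\eqref{eq:schw} in sec.~\ref{sec:evaluate}.

We label pairs of frame indices by $A=(ab)$, $a<b$. The rotation generators satisfy $[J_A,J_B] = c_{ABC}J_C$ and act on vectors as $(J_{ab})_{cd} = \delta_{ac}\delta_{bd}-\delta_{ad}\delta_{bc}$. The curvature is defined by $[\nabla_a,\nabla_b] = R_{(ab)B}J_B$, so that $R_{AB}=\delta_{AB}$ on a unit sphere. With $K_{ab}=\nabla_aX_b$, the Lichnerowicz operator and the Lie derivative are
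\beq
\Delta = -\nabla^2 - R_{AB}J_AJ_B, \qquad \cL_X = X\cdot\nabla + K_AJ_A .
\eeq

In the standard gauges, every field and ghost of eleven-dimensional supergravity on $M\times{\bf R}$ has the kinetic operator $\Delta-\partial_z^2$, after the Dirac operators are squared. The one-loop action is $\frac12\Str\log(\Delta-\partial_z^2)$, where the supertrace is taken in the formal sum of representations\cite{FT,HILW,LMSS}
\beq
\label{eq:multiplet}
\cV = \left({\rm Sym}^2V - 2V\right) + \left(\Lambda^3V - 2\Lambda^2V + 3V - 4\right) - \frac12(V-3)\otimes\Sigma .
\eeq
Here $V$ is the 11-component vector and $\Sigma$ the 32-component spinor. The three terms are the graviton, the three-form and the gravitino. The quantity we need is the twisted heat trace on $M$,
\beq
\Theta(s,X) = \Str\left(e^{\cL_X}e^{-s\Delta}\right).
\eeq

Under $s\to\epsilon^2s$, $X\to\epsilon X$ it has an asymptotic expansion $\sum_k\epsilon^{k-10}\Theta_k$. The term $\Theta_k$ is the integral of a local density with $k$ derivatives, where $X$ counts as zero, $K$ as one and $R$ as two. The logarithmic correction is governed by $\Theta_{10}$.

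\subsection{The Character of the Multiplet}
\label{sec:character}

Let $\ch(\theta)=\Str e^{\theta_AJ_A}$ be the character of $\cV$ for a rotation of $M$ with angles $\theta_1,\ldots,\theta_5$. We set $y_i=4\sin^2(\theta_i/2)$ and denote the elementary symmetric polynomials of the $y_i$ by $e_k$. In terms of $W=V-3$, Eq.~\eqref{eq:multiplet} becomes
\beq
\cV = W\otimes W + W + \Lambda^3W - \frac12W\otimes\Sigma .
\eeq

The exterior powers of $W$ have the generating function $\sum_k(-t)^k(1+t)^{8-2k}e_k$. Hence $W+\Lambda^3W$ has character $64-16e_1+4e_2-e_3$. The character of $\Sigma\otimes\Sigma$ is $\prod_i(4-y_i)$. Completing the square we obtain
\beq
\ch = u^2 - \frac{e_4}{4} + \frac{e_5}{16}, \qquad u = \sum_i2\cos\theta_i - 2 - 8\prod_i\cos\frac{\theta_i}{2},
\eeq
where $u$ is the character of $W-\Sigma/4$.

With $p_k=\sum_i\theta_i^{2k}$, a Taylor expansion gives
\beq
\label{eq:u}
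u = \left(\frac{p_2}{8}-\frac{p_1^2}{16}\right)\left(1-\frac{p_1}{24}\right) + O(\theta^8).
\eeq
We now divide the character by
\beq
j(\theta) = \prod_i\frac{y_i}{\theta_i^2} = 1 - \frac{p_1}{12} + O(\theta^4).
\eeq
By Eq.~\eqref{eq:u}, $u^2/j$ has no term of degree ten. The remaining part of $\ch/j$ is $\Pf^2\,(\frac{1}{16}-\frac14\sum_iy_i^{-1})$, where $\Pf=\theta_1\cdots\theta_5$ is the Pfaffian. Using $y_i^{-1}=\theta_i^{-2}+\frac{1}{12}+O(\theta_i^2)$ we find
\beq
\label{eq:ch}
\frac{\ch}{j} = P_8 + P_{10} + O(\theta^{12}), \qquad P_{10} = \left(\frac{1}{16}-\frac{5}{48}\right)\Pf^2 = -\frac{1}{24}\Pf^2,
\eeq
with $P_8$ homogeneous of degree eight. In particular, the supertrace of any product of fewer than eight generators vanishes.

\subsection{A Cancellation at Ten Derivatives}
\label{sec:cancel}

We first absorb the Lie derivative into the connection, as is done in equivariant index theory\cite{BGV}. Since $\cL_X$ commutes with $\Delta$ and $\nabla\cdot X=0$,
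\beq
e^{\cL_X}e^{-s\Delta} = \exp\left(sD^2+\hat F\right), \qquad D = \nabla+\frac{X}{2s},
\eeq
where $\hat F$ is the matrix
\beq
\label{eq:F}
F = -\frac{X^2}{4s} + K_AJ_A + sR_{AB}J_AJ_B .
\eeq
We omit the hat when the $J_A$ are treated as commuting variables. We also define
\beq
Q_A = sR_{AB}J_B, \qquad \Pi_{AB}=c_{ABC}J_C, \qquad Q^\sharp = s^2\,\Pi_{AC}\Pi_{BD}R_{AB}R_{CD}.
\eeq
The curvature of $D$ is $(K+Q)/s$. The derivatives of $F$ with respect to $J$ are $F_A=K_A+2Q_A$ and $F_{AB}=2sR_{AB}$.

Let the {\it deficit} of a term be its number of derivatives minus its number of generators. The terms of $F$ have deficit zero. Each covariant derivative of $F$, each factor of $K+Q$ and each use of the commutation relations adds one. A Riemann tensor without generators adds two. A term with at most ten derivatives and deficit three or more has at most seven generators, and it drops out of the supertrace. We therefore need only the terms of deficit two or less.

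These follow from the standard heat kernel coefficients of an operator of Laplace type\cite{Vassilevich}. Up to commutators the undifferentiated factors of $\hat F$ exponentiate, because a constant shift of $\hat F$ multiplies the kernel by its exponential. The scalar curvature vanishes, and the density of $\Theta$ is
\beq
\label{eq:density}
\frac{1}{(4\pi s)^5}\,\Str\,e^{\hat F}\left[1+\frac s6\nabla^2\hat F+\frac{s}{12}(\nabla\hat F)^2+\frac16(K+Q)^2\right].
\eeq
Squares and dot products of $K$ and $Q$ are summed over $A$. The last three terms already have deficit two, so their ordering is immaterial. The ordering does matter in the first term.

For an invariant function $P(\theta)$ and a function $\phi(J)$ of commuting variables we write
\beq
\langle\phi\rangle_P = P(\partial/\partial J)\,\phi\,\big|_{J=0}.
\eeq
Then $\langle\phi\rangle_\ch$ is the supertrace of the symmetrically ordered form of $\phi$. We claim that through deficit two
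\beq
\label{eq:ordering}
\Str e^{\hat F} = \left\langle e^F\left[1+\frac{1}{48}\Pi_{AC}\Pi_{BD}F_{AB}F_{CD}+\frac{1}{24}F_{AB}F_C\,c_{BCD}\Pi_{AD}\right]\right\rangle_\ch .
\eeq

To see this, take elements $x_1,\ldots,x_k$ of the Lie algebra with sum $x$. Write the product of their exponentials as $\exp(x+Z_2+Z_3+\cdots)$, where $Z_m$ contains $m-1$ commutators. We have $Z_2=\frac12\sum_{i<j}\eta_{ij}[x_i,x_j]$, with $\eta_{ij}=\pm1$ recording which factor comes first. Now average over all orderings. For distinct $i,j,l$ the average of $\eta_{ij}\eta_{il}$ is $1/3$, and signs with no common index are uncorrelated. The terms of $Z_3$ with three distinct elements average to zero. Thus $\overline{Z_2}=0$ and
\bea
\overline{Z_3} &=& \frac{1}{12}\sum_i[x_i,[x_i,x]], \nn\\
\overline{Z_2\otimes Z_2} &=& \frac{1}{12}\sum_{i<j}[x_i,x_j]^{\otimes2}+\frac{1}{12}\sum_i[x_i,x]^{\otimes2}.
\eea
Invariance of the character under conjugation by $e^{tx_i}$ gives, at order $t^2$,
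\beq
[x_i,x]^{\otimes2}\cdot\partial^2\ch(x) + [x_i,[x_i,x]]\cdot\partial\,\ch(x) = 0 .
\eeq
Through two commutators the averaged supertrace of the product is therefore
\beq
\ch(x)+\frac{1}{24}\sum_{i<j}[x_i,x_j]^{\otimes2}\cdot\partial^2\ch(x)+\frac{1}{24}\sum_i[x_i,[x_i,x]]\cdot\partial\,\ch(x).
\eeq
Acting with $F(\partial/\partial x_i)$ at $x_i=0$ turns the $i$-th exponential into $\hat F$. We do this for every $i$, divide by $k!$ and sum over $k$. The result is Eq.~\eqref{eq:ordering}.

Next we use Ricci-flatness. It implies
\bea
R_{AB}\,c_{BCD}\,c_{ADE} &=& 2R_{CE}, \qquad R_{AA}=0, \nn\\
\nabla^2X^2 &=& 4K^2, \qquad\quad \nabla^2K_A=-2R_{AB}K_B, \nn\\
\nabla^2R_{AB} &=& -2R_{AC}R_{CB}-c_{ACD}\,c_{BEG}R_{CE}R_{DG}.
\label{eq:identities}
\eea
The first identity is the Weitzenb\"ock term on two-forms. The second line holds because $\nabla^2X_a=0$ and $K$ is a harmonic two-form. The last line is Hamilton's evolution equation for the curvature\cite{Hamilton} at a fixed point of the Ricci flow.

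There are now four contributions of deficit two, each multiplying $e^F$.

\begin{itemize}
\item The derivative terms in Eq.~\eqref{eq:density} equal the total derivative $\frac{s}{12}\nabla^2e^F$ plus $e^F$ times
\beq
\frac{s}{12}\nabla^2F = -\frac{1}{12}\left(K^2+2K\cdot Q+2Q^2+Q^\sharp\right).
\eeq
\item The curvature of $D$ gives
\beq
\frac16(K+Q)^2 = \frac{1}{12}\left(2K^2+4K\cdot Q+2Q^2\right).
\eeq
\item The ordering terms in Eq.~\eqref{eq:ordering} give
\beq
\frac{1}{12}Q^\sharp+\frac16Q\cdot(K+2Q) = \frac{1}{12}\left(2K\cdot Q+4Q^2+Q^\sharp\right).
\eeq
\item We have $\langle e^F\rangle_\ch=\langle j(\partial/\partial J)e^F\rangle_{\ch/j}$ and $p_1=\theta_A\theta_A$. The factor $j$ thus gives
\beq
-\frac{1}{12}\left(F_AF_A+F_{AA}\right) = -\frac{1}{12}\left(K^2+4K\cdot Q+4Q^2\right).
\eeq
\end{itemize}

The four contributions add up to zero. With Eq.~\eqref{eq:ch} we conclude that the expansion of $\Theta$ starts with $\Theta_8=(4\pi s)^{-5}\int\langle e^F\rangle_{P_8}$, that $\Theta_9=0$, and that
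\beq
\label{eq:theta10}
\Theta_{10} = \frac{1}{(4\pi s)^5}\int_M\left[-\frac{1}{24}\left\langle e^F\right\rangle_{\Pf^2}+\frac{s}{12}\nabla^2\left\langle e^F\right\rangle_{P_8}\right].
\eeq

For $X=0$ the first term is $-1/24$ times the Euler density. On a closed manifold this gives $-\chi/24$, in agreement with the value found for Calabi-Yau fivefolds by an index theorem\cite{LMSS}. Eq.~\eqref{eq:theta10} needs no special holonomy, and through $X$ it includes the dilaton gradient and the Ramond-Ramond two-form.

\subsection{Evaluation on the Black Hole}
\label{sec:evaluate}

We take the metric Eq.~\eqref{eq:schw} and $X=\nu\partial_\tau$. The only component of $K$ has $K_{\tau r}^2=\nu^2f'^2/4$. The matrix $R_{AB}$ is diagonal, with entries
\beq
\sigma_{\tau r}=-\frac{f''}{2}, \qquad \sigma_{\tau i}=\sigma_{ri}=-\frac{f'}{2r}, \qquad \sigma_{ij}=\frac{1-f}{r^2},
\eeq
where $i,j$ run over the sphere. Since $\langle e^F\rangle_{P_8}=O(r^{-36})$, the second term of Eq.~\eqref{eq:theta10} integrates to zero.

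The Pfaffian is a signed sum over pairings of the ten indices. A cross term between two different pairings differentiates $e^F$ exactly once in at least four variables $J_A$. It vanishes, because only one $K_A$ is non-zero. Each diagonal term gives $e^{-X^2/4s}\prod_A(2s\sigma_A+K_A^2)$, with $A$ running over the five pairs. There are 105 pairings that contain $(\tau r)$ and 840 that do not. Hence
\bea
r^8\left\langle e^F\right\rangle_{\Pf^2} &=& 105\,(2s)^5e^{-\frac{\nu^2f}{4s}}\left[\left(\frac{\nu^2f'^2}{8s}-\frac{f''}{2}\right)(1-f)^4+2f'^2(1-f)^3\right] \nn\\
&=& -105\,(2s)^5\frac{d}{dr}\left[\frac{f'}{2}(1-f)^4e^{-\frac{\nu^2f}{4s}}\right].
\eea
The radial integral reduces to the horizon, where $\beta_0f'/2=2\pi$. We obtain
\beq
\label{eq:B}
\Theta_{10} = -\frac{1}{24}\cdot\frac{105\cdot2\pi\,\Omega_8}{(2\pi)^5} = -\frac{1}{12},
\eeq
for all $s$ and all complex $\nu$. This is $-\chi/24$ with $\chi({\bf R}^2\times S^8)=2$.

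\section{The One-Loop Partition Function}
\label{sec:one-loop}

We begin with the asymptotically flat solution at fixed $\alpha$ and find the dependence on the remaining parameters. The decoupling limit is taken at the end. As in Ref.~[\refcite{Sen12}], the contribution of the thermal gas far from the black hole is subtracted.

\subsection{Non-zero Modes}
\label{sec:nonzero}

By the method of images, the determinant on the quotient Eq.~\eqref{eq:twist} is
\beq
\label{eq:winding}
\log Z_1 = \int\frac{ds}{2s}\sum_{n\in{\bf Z}}\frac{L}{\sqrt{4\pi s}}\,e^{-\frac{n^2L^2}{4s}}\,\Theta(s,n\nu\partial_\tau).
\eeq
For the moment we assign the eigenvalue $1/r_0^2$ to each normalizable zero mode. We split the integral at a point $s_0$ with $L^2\ll s_0\ll r_0^2$, keeping $s_0/r_0^2$ fixed.

For $s>s_0$, modes with momentum along the M-theory circle are exponentially suppressed. The remaining modes have $z$-momentum $-\omega\nu/L$, where $\omega$ is their frequency in $\tau$. Their kinetic operator is $\Delta-\omega^2\tanh^2\alpha$, which does not involve $L$. By dimensional analysis this range of $s$ contributes a function of $\alpha$ alone.

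For $s<s_0$ we use the derivative expansion. Terms with odd $k$ are odd in $X$ and cancel between $n$ and $-n$. For even $k$, the sum over $n$ of the term $\Theta_k$ takes the form
\beq
\left(\frac{s}{r_0^2}\right)^{\frac{k-10}{2}}h_k\!\left(\frac{s}{L^2},\alpha\right).
\eeq
By Poisson summation, $h_k(t,\alpha)$ approaches a constant exponentially fast as $t\to\infty$. As $t\to0$ only $n=0$ survives, and $h_k\propto t^{-1/2}$. The ultraviolet divergences are thus odd powers of the cut-off. They renormalize local terms in eleven dimensions and produce no logarithm.

For $k\ne10$ the integral over $s$ gives a function of $\alpha$ plus a multiple of $(L/r_0)^{k-10}$. The power with $k=8$ is the $a_1$ term of Ref.~[\refcite{HILW}], and those with $k\ge12$ are suppressed by powers of $1/N^2$. For $k=10$, Eq.~\eqref{eq:B} gives
\beq
\label{eq:h10}
h_{10}(t) = -\frac{1}{12}\sum_{q\in{\bf Z}}e^{-4\pi^2q^2t}.
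\eeq
Its integral is $-\frac{1}{12}\log(\sqrt{s_0}/L)$ plus a constant. The only logarithm from the non-zero modes is therefore
\beq
\label{eq:nonzero}
\log Z_1 \supset -\frac{1}{12}\log\frac{r_0}{L}.
\eeq

\subsection{Zero Modes}
\label{sec:zero}

A normalizable zero mode with $\omega\ne0$ requires $\omega^2\tanh^2\alpha$ to be an eigenvalue of $\Delta$. This can happen for at most countably many values of $\alpha$, which we avoid. The fermions are anti-periodic in $\tau$ and so have no zero modes. We are left with the static bosonic zero modes on $M$.

In degrees up to three, the square-integrable harmonic forms on $M$ are counted by the compactly supported cohomology of ${\bf R}^2\times S^8$\cite{HHM}. There is exactly one, the two-form $\varpi\propto d(f\,d\tau)$, which we normalize to have unit integral over the $(\tau,r)$ plane. In eleven dimensions it gives a zero mode $\varpi$ of the two-form gauge parameter and a zero mode $\varpi\wedge dz/L$ of the three-form. The metric has nine zero modes, the translations of the black hole\cite{Sen12,IK}. It also has the familiar negative mode, which contributes a constant phase.

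We measure all fields in the norm $\kappa^{-2}\int\phi^2$ set by the action. In this norm a bosonic mode with eigenvalue $1/r_0^2$ contributes a factor $r_0$, while a true zero mode contributes the length $v$ of its range. We must therefore multiply by $v/r_0$. The two-form ghosts enter as $\det\Delta$ and have been assigned a factor $1/r_0^2$. The correct prescription is to divide by the volume $v$ of the unbroken gauge group, so in this case we multiply by $r_0^2/v$. The cut-off cancels in both ratios, which reproduce the rules of Refs.~[\refcite{Sen12,BGMS}].

The coefficients of $\varpi$ and of $\varpi\wedge dz/L$ have the same period, $2\pi$ divided by the membrane tension. The norms of the two forms differ by a factor of $L$, so their ranges satisfy $v_3=v_2/L$. Together they give
\beq
\label{eq:forms}
\frac{v_3}{r_0}\cdot\frac{r_0^2}{v_2} = \frac{r_0}{L}.
\eeq

A translation by $\delta x$ changes the metric by an amount of order $\delta x/r_0$ in a region of volume $Lr_0^{10}$. Its norm is of order $\sqrt S\,\delta x$, and the nine translations give
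\beq
\label{eq:translations}
V_9\left(\frac{S}{r_0^2}\right)^{\frac92},
\eeq
where $V_9$ is the spatial volume. The free $U(1)$ sector of the matrix model is a particle of mass $N/R_{11}$ with $2^8$ states. Its partition function is proportional to $V_9(N/R_{11}\beta)^{9/2}$, and Eq.~\eqref{eq:thermo} gives $N/R_{11}\beta=S\tanh\alpha/\beta_0^2$. Eq.~\eqref{eq:translations} is thus the partition function of the $U(1)$ sector, and we drop it to obtain the $SU(N)$ theory.

\subsection{Fixing the D0-brane Charge}
\label{sec:charge}

The path integral with fixed asymptotic identifications computes the grand canonical partition function. We project on to charge $N$ by integrating over imaginary $\beta\mu$. Around the saddle point this integral gives the factor $[2\pi\,\partial N/\partial(\beta\mu)]^{-1/2}$. At fixed $\beta$ and $R_{11}$, Eq.~\eqref{eq:thermo} implies $N\propto\sinh\alpha/\cosh^6\alpha$ and $\beta\mu=\beta\tanh\alpha/R_{11}$. Therefore
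\beq
\label{eq:susc}
\frac{\partial N}{\partial(\beta\mu)} = \frac{N^2}{S}\left(\coth^2\alpha-6\right).
\eeq
This is negative at large $\alpha$, and the resulting phase compensates that of the negative mode. As a check, the limiting value $-5N^2/S$ also follows from the near extremal free energy, which scales as $N^{7/5}$ at fixed Yang-Mills coupling.

Combining Eqs.~\eqref{eq:nonzero}, \eqref{eq:forms} and \eqref{eq:susc} we arrive at
\beq
\label{eq:Zgrav}
Z = C(\alpha)\,e^{-I}\left(\frac{r_0}{L}\right)^{1-\frac{1}{12}}\left(\frac{S}{N^2}\right)^{\frac12}.
\eeq
Here $I$ is the classical action at fixed charge together with the power corrections, and $C$ depends only on $\alpha$.

\subsection{Weak String Coupling}
\label{sec:IIA}

So far we have used eleven-dimensional supergravity. For $T\gg N^{-10/21}$ the loop is cut off by the string length $l_s$ instead, and we can repeat the calculation in type IIA string theory. Let $\rho_h$ be the horizon radius in the string frame and $g_h$ the string coupling at the horizon. They satisfy $r_0/L\propto\rho_h/(l_sg_h)$.

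The massless type IIA fields are the modes with no momentum along the circle. Their logarithmic divergence is the term $q=0$ of Eq.~\eqref{eq:h10}, and so they contribute $-\frac{1}{12}\log(\rho_h/l_s)$. The position dependence of the cut-off changes only $C(\alpha)$.

In addition, Sen's worldsheet calculation\cite{Sen26} shows that the genus one action of type IIA theory contains $-\frac{1}{24}\int\phi\,{\cal E}$. Here $\phi$ is the dilaton, ${\cal E}$ is the Euler density, and the weight in the path integral is $e^{-I}$. On our background $\int{\cal E}=2$, and $\phi-\log g_h$ depends only on $r/r_0$ and $\alpha$. This coupling therefore adds $\frac{1}{12}\log g_h$ to $\log Z$. Ten-derivative terms without an undifferentiated dilaton are scale invariant and again change only $C(\alpha)$. The total is
\beq
-\frac{1}{12}\log\frac{\rho_h}{l_s}+\frac{1}{12}\log g_h = -\frac{1}{12}\log\frac{r_0}{L}+{\rm const},
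\eeq
which is Eq.~\eqref{eq:nonzero}. The zero modes and the projection on the charge are unchanged. Eq.~\eqref{eq:Zgrav} thus holds at both weak and strong string coupling.

\section{Quantum Gravity Results and the Matrix Model}
\label{sec:results}

We now take $\alpha\to\infty$ at fixed $N$ and $T$. We assume, as the duality does, that this limit exists order by order in the loop expansion. Apart from $C(\alpha)$, all factors in Eq.~\eqref{eq:Zgrav} have finite limits once the rest mass of the branes is removed. Hence $C(\alpha)$ tends to a pure number. Inserting Eq.~\eqref{eq:scalings}, the last two factors become $(NT^{9/5})^{11/12}\,T^{9/10}$, and
\bea
\label{eq:logZ}
\log Z &=& N^2\left(\frac59a_0T^{\frac95}+\frac{5}{18}a_1T^{\frac{18}{5}}+\cdots\right)-\frac53b_0T^{-\frac35} \nn\\
&&\quad+\frac{11}{12}\log N+\frac{51}{20}\log T+{\rm const}+\cdots .
\eea
The final dots stand for terms of order $N^0$ that vanish as $T\to0$ and for higher orders in $1/N^2$.

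The coefficient of $\log N$ agrees with Eq.~\eqref{eq:gauge-log}, and it does so term by term. The zero modes of the three-form and its ghost give the factor of $N$ that counts the center vacua, in line with the known relation between the center and the $B$-field on the horizon\cite{AW}. The ten-derivative heat kernel coefficient gives the $-1/12$ of the Barnes function. The gravity calculation has no adjustable parameter and takes no input from sec.~\ref{sec:BFSS}.

The two values are computed at opposite ends of the temperature range. The duality requires them to be equal if no large $N$ phase transition lies in between, as is generally expected and as simulations indicate\cite{AHNT,Berkowitz}. We have not proved that such a transition is absent. The coefficient is, however, sensitive to one. After a transition of the Gross-Witten-Wadia type\cite{GW,Wadia}, the integral over $U$ becomes a Gaussian integral over its moments with a single zero mode, and the coefficient changes to $1$. The black hole gives the value of the gapped phase. This supports the picture of Ref.~[\refcite{Bergner}]. It remains to be understood how it fits with the nearly uniform holonomy distribution proposed in Ref.~[\refcite{MM}].

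The internal energy $E=T^2\partial_T\log Z$ follows from the gravity calculation alone. Eq.~\eqref{eq:old} is replaced by
\bea
\label{eq:new}
\frac{E}{N^2} &=& \left(7.41\,T^{2.8}-12.375\,T^{4.6}+\cdots\right) \nn\\
&&\quad+\left(-5.77\,T^{0.4}+\frac{51}{20}\,T+b_1T^{2.2}+\cdots\right)\frac{1}{N^2}+O\left(\frac{1}{N^4}\right).
\eea
For gauge group $U(N)$ the center of mass adds a further $9T/2$ to $E$.

The new term has the opposite sign to the $b_0$ term, and the ratio of their sizes is $0.44\,T^{3/5}$. This is about $11\%$ at $T=0.1$, near the temperatures used in Ref.~[\refcite{HHIN}], and about $29\%$ at $T=0.5$. At $T=0.5$ the new term equals $1.28$, while the lattice estimate $b_1=-3.5\pm2.0$\cite{Berkowitz,Pateloudis} gives $b_1T^{11/5}\simeq-0.76$. That estimate was obtained without a linear term and should be revisited. We have not refitted the lattice data. The new term vanishes in the planar limit, so it does not resolve the present difference between the analytic and lattice values of $a_1$\cite{HILW}.

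\section{Future Directions}
\label{sec:future}

We have determined the logarithmic terms in the partition function of the D0-brane black hole. One of them is reproduced analytically by the matrix model. The other fixes the next quantum gravity correction to the energy, which simulations at several values of $N$ can test.

Eq.~\eqref{eq:theta10} applies to any background that lifts to a twisted product of a line and a Ricci-flat space. These include rotating D0-branes and the localized black holes dual to two-dimensional Yang-Mills theory on a circle. For those systems the main remaining task is to count the zero modes. The BMN model needs an extension of sec.~\ref{sec:cancel} to backgrounds with four-form flux. Eq.~\eqref{eq:gauge-log} predicts that the coefficient of $\log N$ will not depend on the mass parameter.

It would also be useful to compute $\Theta_{12}$. By sec.~\ref{sec:nonzero} it determines the term of order $T^{-13/5}/N^4$ in $E/N^2$, which is the leading correction at the next order in $1/N^2$.

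\begin{thebibliography}{99}

\bibitem{BFSS} T.~Banks, W.~Fischler, S.~H.~Shenker and L.~Susskind, {\it Phys. Rev. D} {\bf 55}, 5112 (1997), hep-th/9610043.

\bibitem{IMSY} N.~Itzhaki, J.~M.~Maldacena, J.~Sonnenschein and S.~Yankielowicz, {\it Phys. Rev. D} {\bf 58}, 046004 (1998), hep-th/9802042.

\bibitem{Joseph} A.~Joseph, Review of lattice supersymmetry and gauge-gravity duality, {\it Int. J. Mod. Phys. A} {\bf 30}, 1530054 (2015).

\bibitem{HHIN} M.~Hanada, Y.~Hyakutake, G.~Ishiki and J.~Nishimura, {\it Science} {\bf 344}, 882 (2014), arXiv:1311.5607; arXiv:1603.00538.

\bibitem{Berkowitz} E.~Berkowitz, E.~Rinaldi, M.~Hanada, G.~Ishiki, S.~Shimasaki and P.~Vranas, {\it Phys. Rev. D} {\bf 94}, 094501 (2016), arXiv:1606.04951.

\bibitem{Pateloudis} S.~Pateloudis {\it et al.}, Precision test of gauge/gravity duality in D0-brane matrix model at low temperature, arXiv:2210.04881.

\bibitem{KT} I.~R.~Klebanov and A.~A.~Tseytlin, {\it Nucl. Phys. B} {\bf 475}, 164 (1996), hep-th/9604089.

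\bibitem{Hyakutake} Y.~Hyakutake, Quantum near-horizon geometry of a black 0-brane, arXiv:1311.7526.

\bibitem{BG} N.~Bobev and F.~F.~Gautason, The eight-derivative action of eleven-dimensional supergravity, arXiv:2612.29286.

\bibitem{HILW} A.~Herderschee, V.~Ivo, H.~W.~Lin and Y.~Wang, Stringy corrections from gravity: predictions for BFSS and ABJM, arXiv:2611.25022.

\bibitem{Sen12} A.~Sen, Logarithmic corrections to Schwarzschild and other non-extremal black hole entropy in different dimensions, arXiv:1205.0971.

\bibitem{BGMS} S.~Bhattacharyya, A.~Grassi, M.~Mari\~no and A.~Sen, A one-loop test of quantum supergravity, arXiv:1210.6057.

\bibitem{KurTs} S.~A.~Kurlyand and A.~A.~Tseytlin, arXiv:2611.15510.

\bibitem{GGV} M.~B.~Green, M.~Gutperle and P.~Vanhove, {\it Phys. Lett. B} {\bf 409}, 177 (1997), hep-th/9706175.

\bibitem{Sen26} A.~Sen, A new term in type II effective action, arXiv:2607.12031.

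\bibitem{LMSS} J.~Liu, R.~Minasian, R.~Savelli and A.~Schachner, $(\alpha')^4$ couplings from one loop in eleven dimensions, arXiv:2612.39447.

\bibitem{BM} A.~Biggs and J.~Maldacena, Scaling similarities and quasinormal modes of D0 black hole solutions, arXiv:2303.09974.

\bibitem{CW} S.~Catterall and T.~Wiseman, Extracting black hole physics from the lattice, arXiv:0909.4947.

\bibitem{BMN} D.~Berenstein, J.~M.~Maldacena and H.~Nastase, {\it JHEP} {\bf 04}, 013 (2002), hep-th/0202021.

\bibitem{OV} H.~Ooguri and C.~Vafa, {\it Nucl. Phys. B} {\bf 641}, 3 (2002), hep-th/0205297.

\bibitem{FT} E.~S.~Fradkin and A.~A.~Tseytlin, {\it Nucl. Phys. B} {\bf 227}, 252 (1983).

\bibitem{BGV} N.~Berline, E.~Getzler and M.~Vergne, {\it Heat Kernels and Dirac Operators} (Springer, 1992).

\bibitem{Vassilevich} D.~V.~Vassilevich, {\it Phys. Rept.} {\bf 388}, 279 (2003), hep-th/0306138.

\bibitem{Hamilton} R.~S.~Hamilton, {\it J. Diff. Geom.} {\bf 24}, 153 (1986).

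\bibitem{HHM} T.~Hausel, E.~Hunsicker and R.~Mazzeo, {\it Duke Math. J.} {\bf 122}, 485 (2004), math/0207169.

\bibitem{IK} A.~Ishibashi and H.~Kodama, {\it Prog. Theor. Phys.} {\bf 110}, 901 (2003), hep-th/0305185.

\bibitem{AW} O.~Aharony and E.~Witten, {\it JHEP} {\bf 11}, 018 (1998), hep-th/9807205.

\bibitem{AHNT} K.~N.~Anagnostopoulos, M.~Hanada, J.~Nishimura and S.~Takeuchi, {\it Phys. Rev. Lett.} {\bf 100}, 021601 (2008), arXiv:0707.4454.

\bibitem{GW} D.~J.~Gross and E.~Witten, {\it Phys. Rev. D} {\bf 21}, 446 (1980).

\bibitem{Wadia} S.~R.~Wadia, {\it Phys. Lett. B} {\bf 93}, 403 (1980).

\bibitem{Bergner} G.~Bergner {\it et al.}, Confinement/deconfinement transition in the D0-brane matrix model -- a signature of M-theory?, arXiv:2110.01312.

\bibitem{MM} J.~Maldacena and A.~Milekhin, To gauge or not to gauge?, arXiv:1802.00428.

\end{thebibliography}

\end{document}
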